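\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Exotic class symbols singular along a subspace]
{Bilinear pseudo-differential operators with exotic class symbols
singular along a subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}


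\begin{abstract}
We study bilinear operators with symbols $\sigma(x,A\xi+B\eta)$,
where $A$ and $B$ are arbitrary $d\times n$ matrices and $\sigma$
belongs to a H\"ormander class $S^m_{\rho,\delta}$.
They include the exotic versions of the bilinear and
the triangular Hilbert transforms.
We prove their boundedness in the open local $L^2$ range
at the order $m=-(1-\rho)d/2$.
For multipliers, $d/2$ derivatives in $L^2$ suffice,
and the bound is uniform in $A$, $B$, and $0\le\rho\le1$.
Both the order and this smoothness are sharp.
We also find the critical order of multipliers
for each individual pair $(A,B)$.
\end{abstract}

\maketitle

\section{Introduction}

For $m\le0$ and $0\le\delta\le\rho\le1$, let $S^m_{\rho,\delta}$ be
the class of smooth functions $\sigma(x,\tau)$ on $\R^n\times\R^d$
satisfying
\begin{equation}\label{class}
|\partial_x^\alpha\partial_\tau^\beta\sigma(x,\tau)|
\le C_{\alpha,\beta}(1+|\tau|)^{m+\delta|\alpha|-\rho|\beta|}
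\end{equation}
for all $\alpha,\beta$. Let $S^m_\rho$ be the subclass of
multipliers, that is, of symbols independent of $x$.
Given real $d\times n$ matrices $A$ and $B$ and
a bounded continuous function $\sigma$, we put
\[
T_\sigma(f,g)(x)=\frac1{(2\pi)^{2n}}\int_{(\R^n)^2}
e^{ix\cdot(\xi+\eta)}\sigma(x,A\xi+B\eta)
\widehat f(\xi)\widehat g(\eta)\,d\xi d\eta,
\quad f,g\in\calS(\R^n).
\]
The decay and the smoothness of this symbol are governed by the
distance to the subspace $A\xi+B\eta=0$.
If $K(x,\cdot)$ is the inverse Fourier transform of
$\sigma(x,\cdot)$, then
\begin{equation}\label{kernel}
T_\sigma(f,g)(x)=\int_{\R^d}K(x,t)f(x-A^Tt)g(x-B^Tt)\,dt .
\end{equation}
We call $T_\sigma$ bounded from $L^p\times L^q$ to $L^r$ if the
corresponding inequality holds for Schwartz functions.
We work in the open local $L^2$ range
\begin{equation}\label{range}
2<p,q<\infty,\qquad 1<r<2,\qquad 1/p+1/q=1/r .
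\end{equation}

Earlier work follows two lines. In the first one the subspace is
a point: $d=2n$ and $A\xi+B\eta=(\xi,\eta)$.
Then \eqref{class} defines the bilinear H\"ormander class
$BS^m_{\rho,\delta}$.
B\'enyi--Torres \cite{BT} found that the Calder\'on--Vaillancourt
theorem has no bilinear analogue at order zero.
Miyachi--Tomita \cite{MT1,MT2} showed that, in the exotic case
$\rho<1$, the critical order in the closure of \eqref{range} is
$-(1-\rho)n/2$ and is attained.
Kato \cite{K} proved that about $n/2$ derivatives in each variable
are enough for this. For sparse bounds at the critical order,
see Cao--Du--Yabuta \cite{CDY}.

In the second line the subspace is nontrivial, but $\rho=1$.
The case $n=d=1$ contains the bilinear Hilbert transform of
Lacey--Thiele \cite{LT}. See \cite{BNT,Be} for symbols depending on
$x$, and \cite{CHL} for limited smoothness.
Higher dimensional cases were studied and classified in
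\cite{DT,Ko,BDL}. The hardest case is $n=2d$, $A=(I,0)$, $B=(0,I)$,
that is,
\begin{equation}\label{triangular}
T_\sigma(f,g)(x,y)=\int_{\R^d}K(t)f(x-t,y)g(x,y-t)\,dt ,
\end{equation}
since bounds for \eqref{triangular} transfer to all $A$ and $B$.
For $d=1$ and $K(t)=1/t$ this is the triangular Hilbert transform.
Its boundedness was proved only recently, by OpenAI \cite{O1,O2}
for $p=q=3$, and by Li--Liu--Wang--Wu \cite{LLWW}
for $1<p,q,r<\infty$.

Our purpose is to treat $\rho<1$ for an arbitrary subspace.
The method of \cite{MT2,K} is not available for this.
It sums the pieces $|\tau|\approx2^j$ by placing Littlewood--Paley
projections on two of the three functions in the dual form.
If $A$, $B$, and $A-B$ are surjective, the size of $A\xi+B\eta$
restricts none of $\xi$, $\eta$, and $\xi+\eta$.
On the other hand, the $j$-th piece of an exotic kernel oscillates at
the scale $2^{-j}$ and spreads over the scale $2^{-j\rho}$.
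The ratio of these scales is unbounded, so the results for
Calder\'on--Zygmund kernels do not apply either.

To state the main theorem, take a Littlewood--Paley partition
$\{\psi_j\}_{j\ge0}$ on $\R^d$.
For a bounded continuous function $\sigma(\tau)$ and $s>0$, write
\[
\sigma_j^\rho(\tau)=\sigma(2^{j\rho}\tau)\psi_j(2^{j\rho}\tau),
\qquad
\|\sigma\|_{\rho,s}=\sum_{k\ge0}2^{ks}\sup_{j\ge0}
\|\psi_k(D)\sigma_j^\rho\|_{L^2(\R^d)} .
\]
The support of $\sigma_j^\rho$ has measure $O(2^{j(1-\rho)d})$.
Hence $\|\sigma\|_{\rho,d/2}$ is finite if \eqref{class} holds
with $m=-(1-\rho)d/2$ for $|\beta|\le[d/2]+1$.
The norm itself does not require any pointwise decay of $\sigma$.

\begin{theorem}\label{main}
Let $0\le\rho\le1$ and let $p,q,r$ satisfy \eqref{range}. Then
\[
\|T_\sigma(f,g)\|_{L^r}\le C\|\sigma\|_{\rho,d/2}
\|f\|_{L^p}\|g\|_{L^q}
\]
for all bounded continuous multipliers $\sigma$.
The constant $C$ is independent of $\rho$, $n$, $A$, and $B$.
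\end{theorem}

Our concern is $\rho<1$. The proof does not distinguish the value
$\rho=1$, where, after a dilation, it recovers the boundedness of the
triangular Hilbert transform in the range \eqref{range}.
For symbols depending on $x$, we have the following.

\begin{theorem}\label{variable}
Let $0\le\delta\le\rho\le1$, $\delta<1$, $m=-(1-\rho)d/2$, and let
$p,q,r$ satisfy \eqref{range}.
Suppose that $\sigma$ has continuous derivatives satisfying
\eqref{class} for $|\alpha|\le[d/2]+1$ and $|\beta|\le d+1$.
Then, for all $A$ and $B$, the operator $T_\sigma$ is bounded
from $L^p\times L^q$ to $L^r$.
\end{theorem}

We also determine the critical order for each fixed pair of matrices.
Put
\[
(n_0,n_1,n_2)=(\rank(A-B),\rank B,\rank A),
\qquad (p_0,p_1,p_2)=(r',p,q).
\]
Let $n_*=n_i$ be the smallest of the three ranks, let $p_*=p_i$,
and let $\bar n$ be the median of the three ranks. Define
\[
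\kappa=\frac{\bar n}2-\frac{\bar n-n_*}{p_*}.
\]

\begin{theorem}\label{order}
Let $0\le\rho<1$, $m\le0$, and let $p,q,r$ satisfy \eqref{range}.
Fix $A$ and $B$. For $T_\sigma$ to be bounded from $L^p\times L^q$
to $L^r$ for every $\sigma\in S^m_\rho$,
\begin{enumerate}
\item the condition $m\le-(1-\rho)\kappa$ is necessary;
\item the condition $m<-(1-\rho)\kappa$ is sufficient;
\item if $n_*=\bar n$, the condition $m\le-(1-\rho)\bar n/2$ is
necessary and sufficient.
\end{enumerate}
\end{theorem}

The assertion (3) applies to generic pairs of every size.
It gives the order $-(1-\rho)d/2$ for \eqref{triangular},
and the order $-(1-\rho)n/2$ of Miyachi--Tomita in their case.
For $A=I$ and $B=0$ we have $\kappa=n(1/2-1/p)$, which is the index
in Fefferman's linear theorem \cite{F}.

We leave open the equality $m=-(1-\rho)\kappa$ for general pairs with
$n_*<\bar n$. We do not treat exponents outside \eqref{range},
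except to show that the estimates $L^2\times L^2\to L^1$ and
$L^2\times L^\infty\to L^2$, on which \cite{MT2,K} are built,
are false for \eqref{triangular} at the critical order.

The framework of our proof is due to \cite{O1,O2}.
One writes the localized form as the trace of a cyclic product
(see also \cite{KTZ}), attaches a Gram operator to each vertex of the
triangle, and bounds the trace by the increments of a convex spectral
energy. Windows of unequal widths in a fixed ratio, and auxiliary
energies of single edges, already appear in \cite{O2}.
Energies of less than cubic growth appear in \cite{LLWW}.
There are two new ingredients here.
Lemma \ref{trace} is a trace inequality in which the three vertices
are coupled by an arbitrary weight, assumed only to be square
integrable in each variable.
Lemma \ref{energy} sums the resulting increments when the scale of
oscillation and the scale of localization decrease independently.

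The paper is arranged as follows.
Section \ref{secpre} fixes the notation.
In Section \ref{secmain}, we state a key theorem and deduce
Theorems \ref{main} and \ref{variable}.
Section \ref{seclem} contains the lemmas.
The kernels are decomposed in Section \ref{secdec}, and the key
theorem is proved in Section \ref{seckey}.
Sections \ref{secorder} and \ref{secsharp} prove Theorem \ref{order}
and the sharpness of the smoothness $d/2$.
Appendix \ref{app} contains the counterexample mentioned above.

\section{Preliminaries}\label{secpre}

\subsection{Basic notations}

We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ if also
$b\lesssim a$. The Fourier transform is
$\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$.
We denote the maximum norm by $|\cdot|_\infty$, and set
\[
Q(a)=[-a/2,a/2]^d,\qquad u_a=a^{-d}\mathbf 1_{Q(a)} .
\]
Fix a smooth radial function $\phi$ which equals $1$ for $|\tau|\le1$
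and vanishes for $|\tau|\ge2$. We take $\psi_0=\phi$ and
$\psi_j=\phi(2^{-j}\cdot)-\phi(2^{1-j}\cdot)$ for $j\ge1$.

All Hilbert space operators below act on $\calH=L^2(Q(1))$,
and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.
We often use that $\tr(RS)\le\tr(R'S)$ if $R\le R'$ and $S\ge0$.

\subsection{The triangular form}

The index $v\in\{0,1,2\}$ is read modulo $3$.
For a function $k$ on $(\R^d)^3$ and functions $F_v$ on $(\R^d)^2$,
put
\[
\Lambda(k)=\int_{(\R^d)^3}k(x_0,x_1,x_2)
F_0(x_0,x_1)F_1(x_1,x_2)F_2(x_2,x_0)\,dx .
\]
If $\sum_v1/p_v=1$, the H\"older inequality for the measure
$|k|\,dx$ gives
\begin{equation}\label{single}
|\Lambda(k)|\le\max_v\Big\|\int|k|\,dx_v\Big\|_{L^\infty}
\prod_v\|F_v\|_{L^{p_v}} .
\end{equation}
We equip $\Pi=\{x\in(\R^d)^3:x_0+x_1+x_2=0\}$ with the measure
$dx_vdx_{v+1}$, which does not depend on $v$.

\section{Main theorems}\label{secmain}

\subsection{Key theorem}

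\begin{definition}
A sequence $\{k_j\}_{j=1}^J$ of measurable functions on $(\R^d)^3$
is admissible with constant $M$ if there are radii
$\ell_1\ge\dots\ge\ell_J$ with $\ell_j\ge2^{-j}$ such that
$k_j(x)=0$ for $|x_0+x_1+x_2|_\infty>\ell_j$ and
\[
\Big\|\int|k_j|^2\,dx_v\Big\|_{L^\infty}\le M^2\ell_j^{-d},
\qquad v=0,1,2 .
\]
\end{definition}

The radii may be enlarged by factors at most $c$, keeping their
order, if $M$ is replaced by $c^{d/2}M$.
By \eqref{single} and the Cauchy--Schwarz inequality,
each single term satisfies
\begin{equation}\label{single2}
|\Lambda(k_j)|\le2^{d/2}M\prod_v\|F_v\|_{L^{p_v}} .
\end{equation}
Fix $\varphi\in\calS((\R^d)^3)$ such that $\widehat\varphi$ is
supported in $\{1/5\le|\zeta_v|\le5\text{ for all }v\}$ and equals
$1$ on $\{1/4\le|\zeta_v|\le4\text{ for all }v\}$.
Write $\varphi_j=2^{3jd}\varphi(2^j\cdot)$.

\begin{theorem}\label{key}
Let $2<p_0,p_1,p_2<\infty$ and $\sum_v1/p_v=1$.
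If $\{k_j\}_{j=1}^J$ is admissible with constant $M$, then
\[
\Big|\sum_{j=1}^J\Lambda(k_j*\varphi_j)\Big|
\le CM\prod_v\|F_v\|_{L^{p_v}},
\]
where $C$ is independent of $J$ and of the radii.
\end{theorem}

\subsection{Proofs of Theorems \ref{main} and \ref{variable}}

We use the following form of Calder\'on's transference principle.

\begin{lemma}\label{transfer}
Let $K(x,t)$ satisfy $\sup_x\int|K(x,t)|\,dt<\infty$.
For $w\in\R^n$, put
\[
K^w(x_0,x_1,x_2)=K(w+A^Tx_1+B^Tx_2,\,x_0+x_1+x_2).
\]
Suppose that
$|\Lambda(K^w)|\le M\|F_0\|_{L^q}\|F_1\|_{L^{r'}}\|F_2\|_{L^p}$
for all $w$ and all bounded $F_v$ with compact support.
Then the operator \eqref{kernel} is bounded from $L^p\times L^q$
to $L^r$ with norm at most $(4/3)^dM$.
\end{lemma}

\begin{proof}
Write $x=w+A^Tx_1+B^Tx_2$ and $t=x_0+x_1+x_2$, and let
$f_0\in\calS(\R^n)$. For fixed $w$, the functions
\[
F_0=g(x-B^Tt),\qquad F_1=f_0(x),\qquad F_2=f(x-A^Tt)
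\]
are independent of $x_2$, $x_0$, and $x_1$, respectively.
Restrict each of them to $Q(2L)^2$, apply the assumption,
and integrate in $w$. The H\"older inequality yields
\begin{multline*}
\Big|\iint K(x,t)f(x-A^Tt)g(x-B^Tt)f_0(x)V_L(t)\,dtdx\Big|\\
\le M(2L)^{2d}\|f\|_{L^p}\|g\|_{L^q}\|f_0\|_{L^{r'}},
\end{multline*}
where $V_L$ is the threefold convolution of $\mathbf 1_{Q(2L)}$.
Since $L^{-2d}V_L(t)\to3^d$ boundedly as $L\to\infty$,
the lemma follows.
\end{proof}

By the Fatou lemma, it suffices in both theorems to estimate the
operator with symbol $\sum_{j\le J}\sigma\psi_j$ uniformly in $J$.
We verify the assumption of Lemma \ref{transfer} for its kernel.

\begin{proof}[Proof of Theorem \ref{main}]
Let $K_j$ be the inverse Fourier transform of $\sigma\psi_j$, and let
$K_{j,k}(t)=\psi_k(2^{j\rho}t)K_j(t)$.
We regard them as functions on $(\R^d)^3$ through $t=x_0+x_1+x_2$.
The Plancherel theorem gives
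\[
\|K_{j,k}\|_{L^2(\R^d)}
=(2\pi)^{-d/2}2^{j\rho d/2}\|\psi_k(D)\sigma_j^\rho\|_{L^2}.
\]
Thus, for each $k$, the sequence $\{K_{j,k}\}_j$ is admissible with
radii $2^{k+1-j\rho}$ and constant
$C2^{kd/2}\sup_j\|\psi_k(D)\sigma_j^\rho\|_{L^2}$.
For $j\ge1$, the spectrum of $K_j$ in $(\R^d)^3$ consists of points
$(\tau,\tau,\tau)$ with $2^{j-1}\le|\tau|\le2^{j+1}$. Hence
$K_j=K_j*\varphi_j=\sum_kK_{j,k}*\varphi_j$.
We apply Theorem \ref{key} and sum over $k$.
The term $j=0$ is estimated as in \eqref{single2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variable}]
Fix $w$, and write $x'=(x_1,x_2)$ and $N=[d/2]+1$.
With a Littlewood--Paley partition $\{\widetilde\psi_l\}_{l\ge0}$
on $\R^{2d}$, put
\[
\sigma_{j,l}(x',\tau)=\psi_j(\tau)\,
\widetilde\psi_l(2^{-j\delta}D_{x'})
\big[\sigma(w+A^Tx_1+B^Tx_2,\tau)\big].
\]
By \eqref{class} and the Taylor formula,
$|\partial_\tau^\beta\sigma_{j,l}|\lesssim2^{-lN}2^{jm-j\rho|\beta|}$
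for $|\beta|\le d+1$, uniformly in $w$.
Let $K_{j,l}(x',t)$ be the inverse Fourier transform in $\tau$, and
let $K_{j,l,k}=\psi_k(2^{j\rho}t)K_{j,l}$.
By the Plancherel theorem,
\begin{equation}\label{Kjlk}
\sup_{x'}\|K_{j,l,k}(x',\cdot)\|_{L^2}
\lesssim2^{-lN-k(d+1)}2^{j\rho d/2}.
\end{equation}
We again substitute $t=x_0+x_1+x_2$ and take $\ell_j=2^{k+1-j\rho}$.
Then \eqref{Kjlk} bounds the $L^2$ norm in $x_0$.

For the norm in $x_1$, fix $x_0$ and $x_2$. Only $x_1$ in the cube
$I=-x_0-x_2+Q(2\ell_j)$ contributes.
For fixed $t$, the function $K_{j,l,k}(\cdot,x_2,t)$ has its spectrum
in the ball of radius $b=2^{l+1+j\delta}$, so it is reproduced by
convolution with a Schwartz function at the scale $1/b$.
Therefore, for all $x_1\in I$ and all $t$,
\[
|K_{j,l,k}(x_1,x_2,t)|^2\lesssim
\int\frac{b^d\,|K_{j,l,k}(y,x_2,t)|^2}{(1+b\dist(y,I))^{d+1}}\,dy .
\]
The integral of the weight is $O((1+b\ell_j)^d)=O(2^{(k+l)d})$,
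because $\delta\le\rho$.
Put $t=x_0+x_1+x_2$ and integrate in $x_1$.
We find that the $L^2$ norm in $x_1$ is at most $C2^{(k+l)d/2}$ times
the right hand side of \eqref{Kjlk}. The same holds for $x_2$.
Hence $\{K_{j,l,k}\}_j$ is admissible with constant $C2^{-k-l/2}$.

If $j(1-\delta)\ge l+3$, the spectrum of $K_{j,l}$ in $(\R^d)^3$
consists of points $(\tau,\tau+\theta_1,\tau+\theta_2)$ with
$2^{j-1}\le|\tau|\le2^{j+1}$ and $|\theta_i|\le2^{j-2}$.
For these $j$ we have $K_{j,l}=\sum_kK_{j,l,k}*\varphi_j$,
and we use Theorem \ref{key}.
There are $O(1+l)$ other values of $j$, for which we use
\eqref{single2}. The resulting bounds $C(1+l)2^{-k-l/2}$ are
summable in $k$ and $l$.
\end{proof}

\section{Lemmas}\label{seclem}

\subsection{Elementary properties of the energy}

Let $\lambda>0$. For a positive trace class operator $R$ and a
self-adjoint contraction $h$, define
\[
\Psi(R)=\tr\big[R-\lambda\log(1+R/\lambda)\big],\qquad
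D_\lambda(R,h)=\lambda\tr\big[(hR(\lambda+R)^{-1})^2\big].
\]
Then $0\le\Psi(R)\le\tr R$, and $\Psi(R)$ depends only on the nonzero
eigenvalues of $R$.
In an orthonormal eigenbasis of $R$ with eigenvalues $\mu_a$,
\begin{equation}\label{Dformula}
D_\lambda(R,h)=\sum_{a,b}
\frac{\lambda\mu_a\mu_b}{(\lambda+\mu_a)(\lambda+\mu_b)}|h_{ab}|^2 .
\end{equation}

\begin{lemma}\label{convex}
The following hold for positive trace class operators.
\begin{enumerate}
\item $\Psi$ is convex.
\item $(R,S)\mapsto2\Psi(R)+2\Psi(S)-\Psi(R+S)$ is jointly convex.
\item $\frac12\sum_\pm\Psi(R^{1/2}(1\pm h)R^{1/2})
\ge\Psi(R)+\frac18D_\lambda(R,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second derivative of $\Psi$ at $R$ in a self-adjoint direction
$Y$ is
\[
H_R(Y)=\lambda\tr\big[(\lambda+R)^{-1}Y(\lambda+R)^{-1}Y\big].
\]
This is a nonnegative quadratic form in $Y$, which proves (1).
It decreases when $R$ increases, since inversion reverses the
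operator order. Hence
\[
H_{R+S}(Y+Z)\le2H_{R+S}(Y)+2H_{R+S}(Z)\le2H_R(Y)+2H_S(Z),
\]
which proves (2). For (3), take $Y=R^{1/2}hR^{1/2}$.
If $|t|\le1$, then $R+tY\ge0$ and $\lambda+R+tY\le2(\lambda+R)$. So
$H_{R+tY}(Y)\ge\frac14H_R(Y)=\frac14D_\lambda(R,h)$,
and the Taylor formula gives (3).
\end{proof}

\subsection{Lemmas for Theorem \ref{key}}

In the first lemma, $y_0,y_1,y_2$ are independent random variables.
We write $\E_v$ for the expectation in $y_v$ and $\E$ for the full
expectation. We are given a scalar function $k(y_0,y_1,y_2)$,
Hilbert--Schmidt operators $X_v=X_v(y_v,y_{v+1})$,
positive trace class operators $R_v=R_v(y_v)$,
and fixed self-adjoint contractions $h_v$.

\begin{lemma}\label{trace}
Let $\lambda_0\le\lambda_1$ be integer powers of $4$.
Suppose that, for each $v$,
\[
\E_v|k|^2\le1,\quad \E_{v+1}X_vX_v^*\le R_v,\quad
\E_{v-1}X_{v-1}^*X_{v-1}\le R_v,\quad \tr R_v\le\lambda_1 .
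\]
Suppose also that $\tr R_1\le\lambda_0$ and $\tr R_2\le\lambda_0$
wherever $X_1\ne0$. Then
\[
\E\big|k\tr(h_0X_0h_1X_1h_2X_2)\big|
\le C\sum_{\lambda\in4^{\Z},\ \lambda\le\lambda_1}
\bar\lambda^{1/2}\big(e(\lambda)+e(\bar\lambda)\big),
\]
where $\bar\lambda=\min(\lambda,\lambda_0)$,
$e(\lambda)=\sum_v\E D_\lambda(R_v,h_v)$, and $C$ is absolute.
\end{lemma}

\begin{proof}
For operators $b_v=b_v(y_v)$, write
\[
\Theta(b_0,b_1,b_2)=\E\big|k\tr(b_0X_0b_1X_1b_2X_2)\big|,
\qquad \|b\|_2=(\E\|b\|_{HS}^2)^{1/2}.
\]
We claim that, if $b_{v-1}$ and $b_{v+1}$ are contractions, then
\begin{align}
\Theta(b_0,b_1,b_2)&\le\|b_vR_v^{1/2}\|_2\,
\|R_{v-1}^{1/2}b_{v-1}R_{v-1}^{1/2}\|_2,\label{right}\\
\Theta(b_0,b_1,b_2)&\le\|R_v^{1/2}b_v\|_2\,
\|R_{v+1}^{1/2}b_{v+1}R_{v+1}^{1/2}\|_2.\label{left}
\end{align}
By cyclic symmetry we may take $v=1$.
The Cauchy--Schwarz inequality gives
$\Theta\le\|X_2b_0X_0\|_2\|k\,b_1X_1b_2\|_2$.
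For fixed $y_0$, the operators $X_2$ and $X_0$ are independent. Thus
\[
\|X_2b_0X_0\|_2^2
=\E\tr\big[b_0^*(\E_2X_2^*X_2)b_0(\E_1X_0X_0^*)\big]
\le\E\tr(b_0^*R_0b_0R_0).
\]
Since $b_1X_1b_2$ does not depend on $y_0$, we may integrate $|k|^2$
in $y_0$ first, and get
\[
\|k\,b_1X_1b_2\|_2^2\le\E\tr(b_1X_1X_1^*b_1^*)\le\E\tr(b_1R_1b_1^*).
\]
This proves \eqref{right}. The grouping $(X_1b_2X_2)(b_0X_0b_1)$,
with $|k|^2$ integrated in $y_2$, proves \eqref{left} in the same way.

Put $g_0=h_0$, and $g_v=\mathbf 1_{\{\tr R_v\le\lambda_0\}}h_v$
for $v=1,2$. Let $P_v^\lambda$ be the spectral projection of $R_v$
for $[0,\lambda]$, and set
\[
g_v^\lambda=P_v^\lambda g_vP_v^\lambda,\qquad
\Theta_\lambda=\Theta(g_0^\lambda,g_1^\lambda,g_2^\lambda).
\]
By the assumptions, the quantity to be estimated is
$\Theta_{\lambda_1}$. By \eqref{right},
$\Theta_\lambda\le\lambda^{1/2}\lambda_1\to0$ as $\lambda\to0$.
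It is therefore enough to prove that
\begin{equation}\label{step}
\Theta_\lambda-\Theta_{\lambda/4}
\le C\bar\lambda^{1/2}e(\lambda)^{1/2}e(\bar\lambda)^{1/2},
\qquad\lambda\in4^{\Z}.
\end{equation}

Changing one entry at a time, we bound the left hand side by the sum
of three values of $\Theta$. In each of them one entry is
$g_v^\lambda-g_v^{\lambda/4}$, and the other two are of the form
$g_w^\mu$ with $\mu\in\{\lambda,\lambda/4\}$.
For $w=1,2$ we have $g_w^\mu=g_w^{\lambda_0}$ whenever
$\mu\ge\lambda_0$. So, if $\lambda>\lambda_0$, only $v=0$ contributes
and the other entries are $g_w^{\lambda_0}$.
In all cases we may thus assume $\mu\le\bar\lambda$.
Then \eqref{Dformula} implies
\[
\|R_w^{1/2}g_w^\mu R_w^{1/2}\|_2^2\le4\bar\lambda\,e(\bar\lambda).
\]
Next, write $g_v^\lambda-g_v^{\lambda/4}=b'+b''$ with
\[
b'=(P_v^\lambda-P_v^{\lambda/4})g_vP_v^\lambda,\qquad
b''=P_v^{\lambda/4}g_v(P_v^\lambda-P_v^{\lambda/4}).
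\]
If $\mu_a>\lambda/4$ and $\mu_b\le\lambda$, the coefficient in
\eqref{Dformula} is at least $\mu_b/10$. Hence
\[
\|b'R_v^{1/2}\|_2^2\le10e(\lambda),\qquad
\|R_v^{1/2}b''\|_2^2\le10e(\lambda).
\]
Using \eqref{right} for $b'$ and \eqref{left} for $b''$,
we obtain \eqref{step}.
\end{proof}

For the second lemma, let $F\in L^2((\R^d)^2)$ and let $w$ be a
bounded probability density on $\R^d$. For $y,z\in\R^d$, we denote by
$\Gamma_j^w[F](y,z)$ the operator on $\calH$ with integral kernel
\[
(a,b)\mapsto\int F(y+2^{-j}a,x)\overline{F(y+2^{-j}b,x)}\,w(x-z)\,dx .
\]
It is positive, and
\begin{equation}\label{trGamma}
\tr\Gamma_j^w[F](y,z)=\iint|F(x',x)|^2u_{2^{-j}}(x'-y)w(x-z)\,dx'dx .
\end{equation}
For $1\le i\le d$, let $h^i(a)=\sgn(a_i)\mathbf 1_{Q(1)}(a)$.
We use the same letter for multiplication by $h^i$ on $\calH$.

\begin{lemma}\label{energy}
Let $\ell_1\ge\dots\ge\ell_J$ be integer powers of $2$, and let
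$w_j=u_{8\ell_j}*u_{2^{-j-1}}$. For $F,G\in L^2((\R^d)^2)$, put
\[
R_j(y,z)=\Gamma_j^{w_j}[F](y,z)+\Gamma_j^{w_j}[G](y,-y-z).
\]
Then, for every $\lambda>0$ and every $i$,
\[
\sum_{j=1}^J\iint D_\lambda(R_j(y,z),h^i)\,dydz
\le24\big(\|F\|_{L^2}^2+\|G\|_{L^2}^2\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal D_j$ be the $j$-th term of the sum, and let
$\ell_{J+1}=\ell_J$. For $t\in\R^d$, define
\begin{align*}
\calE_j(w,t)&=\iint
\Psi\big(\Gamma_j^w[F](y,z)+\Gamma_j^w[G](y,t-y-z)\big)\,dydz,\\
\calN_j(w)&=\iint
\big\{\Psi(\Gamma_j^w[F](y,z))+\Psi(\Gamma_j^w[G](y,z))\big\}\,dydz .
\end{align*}
By \eqref{trGamma}, both quantities lie between $0$ and
$\|F\|_{L^2}^2+\|G\|_{L^2}^2$.

We first pass from $j$ to $j+1$ with $w$ fixed.
Let $s$ be uniformly distributed in $\{\pm1\}^d$, let
$\epsilon=2^{-j-2}$, and let $P_s$ be multiplication by the
characteristic function of $s/4+Q(1/2)$.
The substitution $a\mapsto s/4+a/2$ induces a unitary map between
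$P_s\calH$ and $\calH$. For all $F$, $w$, $y$, and $z$, it takes
$2^dP_s\Gamma_j^w[F](y,z)P_s$ to $\Gamma_{j+1}^w[F](y+\epsilon s,z)$.
The operators $P_sRP_s$ and $R^{1/2}P_sR^{1/2}$ have the same nonzero
eigenvalues, and the mean of $2^dP_s$ under the condition $s_i=\pm1$
is $1\pm h^i$. Hence Lemma \ref{convex} (1) and (3) give
\[
\E_s\Psi(2^dP_sRP_s)\ge\Psi(R)+\tfrac18D_\lambda(R,h^i).
\]
Integrating this inequality and translating $y$, we obtain
\begin{equation}\label{fine}
\calE_j(w_j,0)+\tfrac18\mathcal D_j\le\E_s\calE_{j+1}(w_j,\epsilon s),
\qquad \calN_j(w_j)\le\calN_{j+1}(w_j).
\end{equation}

We next change $w$. Write $w\succ w'$ if $w=\E_\eta w'(\cdot-\eta)$
for a symmetric random vector $\eta$ with finitely many values.
In this case
$\Gamma_{j+1}^w[F](y,z)=\E_\eta\Gamma_{j+1}^{w'}[F](y,z\pm\eta)$
with either sign. Using opposite signs for $F$ and $G$, and
Lemma \ref{convex} (1), we have
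\begin{equation}\label{opposite}
\calE_{j+1}(w,t)\le\calE_{j+1}(w',t),\qquad
\calN_{j+1}(w)\le\calN_{j+1}(w').
\end{equation}
Using equal signs and Lemma \ref{convex} (2), we have
\begin{equation}\label{equal}
\E_\eta\calE_{j+1}(w',2\eta)
\le\calE_{j+1}(w,0)+2\calN_{j+1}(w')-2\calN_{j+1}(w).
\end{equation}

Now $u_a\succ u_{a/2}$ with $\eta=as/4$.
So $w'=u_{8\ell_j}*u_{2^{-j-2}}$ satisfies $w_j\succ w'$ with
$2\eta=\epsilon s$. Also $w'\succ w_{j+1}$, because
$\ell_j/\ell_{j+1}$ is a nonnegative integer power of $2$.
By \eqref{fine}, \eqref{opposite}, and \eqref{equal},
\begin{align*}
\calE_j(w_j,0)+\tfrac18\mathcal D_j
&\le\E_s\calE_{j+1}(w',\epsilon s)\\
&\le\calE_{j+1}(w_j,0)+2\calN_{j+1}(w')-2\calN_{j+1}(w_j)\\
&\le\calE_{j+1}(w_{j+1},0)+2\calN_{j+1}(w_{j+1})-2\calN_j(w_j).
\end{align*}
The sum over $j$ telescopes, and the lemma follows.
\end{proof}

\section{Decomposition of kernels}\label{secdec}

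We first replace $\varphi$ by products of Haar functions. Since
\[
|\widehat{h^i}(\zeta)|=\frac{4\sin^2(\zeta_i/4)}{|\zeta_i|}
\prod_{l\ne i}\Big|\frac{2\sin(\zeta_l/2)}{\zeta_l}\Big|,
\]
the function $W=\sum_i|\widehat{h^i}|^2$ is positive for
$0<|\zeta|<2\pi$. For $\boldsymbol i=(i_0,i_1,i_2)$, let
$H^{\boldsymbol i}=h^{i_0}\otimes h^{i_1}\otimes h^{i_2}$,
and define a Schwartz function $\theta^{\boldsymbol i}$ by
\[
\widehat{\theta^{\boldsymbol i}}
=\widehat\varphi\;\overline{\widehat{H^{\boldsymbol i}}}\,\big/\,
(W\otimes W\otimes W).
\]
Then $\varphi=\sum_{\boldsymbol i}\theta^{\boldsymbol i}*H^{\boldsymbol i}$.
With $H_j^{\boldsymbol i}=2^{3jd}H^{\boldsymbol i}(2^j\cdot)$,
this gives
\[
k_j*\varphi_j=\sum_{\boldsymbol i}\int\theta^{\boldsymbol i}(y)\,
\big[k_j(\cdot-2^{-j}y)*H_j^{\boldsymbol i}\big]\,dy .
\]
As $\ell_j\ge2^{-j}$, the sequence $\{k_j(\cdot-2^{-j}y)\}$ is
admissible with radii $(1+3|y|)\ell_j$ and constant $(1+3|y|)^{d/2}M$.
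This constant is integrable against $|\theta^{\boldsymbol i}|$.
Thus Theorem \ref{key} is reduced to the estimate
\begin{equation}\label{goal}
|\mathcal L(F_0,F_1,F_2)|\lesssim\prod_v\|F_v\|_{L^{p_v}},\qquad
\mathcal L=\sum_{j=1}^J\Lambda(k_j*H_j^{\boldsymbol i}),
\end{equation}
for a fixed $\boldsymbol i$. We may assume that the radii are integer
powers of $2$ and that $M=1$. Write $h_v=h^{i_v}$.

We next express each term by traces. Fix $j$ and write $\ell=\ell_j$.
Let $X_v(y_v,y_{v+1})$ be the operator on $\calH$ with integral kernel
$F_v(y_v+2^{-j}a,y_{v+1}+2^{-j}b)$. Then
\[
\Lambda(k_j*H_j^{\boldsymbol i})
=\int_{(\R^d)^3}k_j(y)\tr(h_0X_0h_1X_1h_2X_2)\,dy .
\]
For $z\in\Pi$, let $\E^z$ be the expectation for independent variables
$y_v$ uniformly distributed in $z_v+Q(2\ell)$.
If $t=y_0+y_1+y_2$ satisfies $|t|_\infty\le\ell$, then the set of
$z\in\Pi$ with $|y_v-z_v|_\infty\le\ell$ for all $v$ has measure at
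least $(2\ell/3)^{2d}$. Indeed, it contains all $z\in\Pi$ with
$|z_v-y_v+t/3|_\infty\le\ell/3$ for $v=0,1$. Therefore
\begin{equation}\label{local}
|\Lambda(k_j*H_j^{\boldsymbol i})|\lesssim\int_\Pi
\E^z\big|\ell^dk_j\tr(h_0X_0h_1X_1h_2X_2)\big|\,dz .
\end{equation}
Admissibility implies $\E^z_v|\ell^dk_j|^2\le1$.

Finally, we choose the operators $R_v$.
Let $F^*(x',x)=\overline{F(x,x')}$, take $w_j$ from
Lemma \ref{energy}, and put
\begin{equation}\label{Rv}
R_v=\Gamma_j^{w_j}[F_v](y_v,z_{v+1})
+\Gamma_j^{w_j}[F_{v-1}^*](y_v,-y_v-z_{v+1}).
\end{equation}
With $\widetilde w=u_{2\ell}*u_{2^{-j}}$, we have
\[
\E^z_{v+1}X_vX_v^*=\Gamma_j^{\widetilde w}[F_v](y_v,z_{v+1}),\quad
\E^z_{v-1}X_{v-1}^*X_{v-1}
=\Gamma_j^{\widetilde w}[F_{v-1}^*](y_v,z_{v-1}).
\]
The function $\widetilde w$ is at most $(2\ell)^{-d}$ and vanishes for
$|x|_\infty>3\ell/2$, while $w_j=(8\ell)^{-d}$ for
$|x|_\infty\le3\ell$. Moreover, the centers $z_{v-1}$ and
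$-y_v-z_{v+1}$ differ by $y_v-z_v\in Q(2\ell)$. It follows that
\begin{equation}\label{gram}
\E^z_{v+1}X_vX_v^*\le4^dR_v,\qquad
\E^z_{v-1}X_{v-1}^*X_{v-1}\le4^dR_v .
\end{equation}

\section{Proof of Theorem \ref{key}}\label{seckey}

We prove \eqref{goal}, first for functions bounded by characteristic
functions and then in general.

\subsection{Estimate outside an exceptional set}

Let $E_0,E_1,E_2\subset(\R^d)^2$ have finite positive measure.
By cyclic symmetry, assume that $|E_1|$ is the largest.
We shall find $E_1'\subset E_1$ with $|E_1'|\ge|E_1|/2$ such that
\begin{equation}\label{weak}
|\mathcal L(F_0,F_1,F_2)|\lesssim|E_1|^{-1/2}
\Big(1+\log\frac{|E_1|}{\min_v|E_v|}\Big)
\end{equation}
whenever $|F_v|\le|E_v|^{-1/2}\mathbf 1_{E_v}$ and $F_1$ vanishes
outside $E_1'$.

Define $g(x)=\sum_v|E_v|^{-1}\mathbf 1_{E_v}(x_v,x_{v+1})$ on $\Pi$,
so that $\int_\Pi g=3$. Consider the boxes
\begin{equation}\label{box}
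\{x\in\Pi:\ |x_v-y_v|_\infty<2^{-j-1},\
|x_{v+1}-z_{v+1}|_\infty<5\ell_j\}.
\end{equation}
The function $w_j$ is at most $(8\ell_j)^{-d}$ and vanishes for
$|x|_\infty>17\ell_j/4$. So \eqref{trGamma} and \eqref{Rv} show that
$\tr R_v$ is at most $(5/4)^d$ times the mean of $g$ over \eqref{box}.

Let $U$ be the union of all boxes \eqref{box}, with arbitrary $v$,
$j$, and centers, on which the mean of $g$ exceeds $C_0/|E_1|$.
For fixed $v$, both side lengths are nonincreasing in $j$.
Hence the Vitali covering argument applies, and $|U|\le|E_1|/2$
for a suitable $C_0=C_0(d)$. We put
\[
E_1'=\{(x_1,x_2)\in E_1:(-x_1-x_2,x_1,x_2)\notin U\}.
\]

Let $z\in\Pi$ and $y_v\in z_v+Q(2\ell_j)$, and suppose that
$X_1(y_1,y_2)\ne0$. Then some $(x_1,x_2)\in E_1'$ satisfies
$|x_v-y_v|_\infty<2^{-j-1}$ for $v=1,2$.
With $x_0=-x_1-x_2$, we have $|x_2-z_2|_\infty<3\ell_j/2$ and
$|x_0-z_0|_\infty<3\ell_j$.
Thus the boxes \eqref{box} for $v=1$ and $v=2$ contain a point
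outside $U$, and so $\tr R_1,\tr R_2\lesssim1/|E_1|$.
In addition, $\tr R_v\le2/\min_w|E_w|$ always holds.

By these facts and \eqref{gram}, Lemma \ref{trace} applies to
$\ell_j^dk_j$, $2^{-d}X_v$, and $R_v$, with numbers
\[
\lambda_0\approx1/|E_1|,\qquad\lambda_1\approx1/\min_v|E_v|
\]
which are independent of $j$ and $z$.
We insert the result in \eqref{local}.
Using $(z_v,z_{v+1})$ as coordinates on $\Pi$, we have by
Lemma \ref{energy}
\[
\sum_{j=1}^J\int_\Pi\E^zD_\lambda(R_v,h_v)\,dz
\le24\big(\|F_v\|_{L^2}^2+\|F_{v-1}\|_{L^2}^2\big)\le48
\]
for every $\lambda$. Consequently,
\[
|\mathcal L(F_0,F_1,F_2)|\lesssim
\sum_{\lambda\in4^\Z,\ \lambda\le\lambda_1}\min(\lambda,\lambda_0)^{1/2}
\lesssim\lambda_0^{1/2}\Big(1+\log\frac{\lambda_1}{\lambda_0}\Big),
\]
which is \eqref{weak}.

\subsection{Interpolation}

The rest is the standard restricted type argument.
Let $0<\alpha_v<1/2$ and $\sum_v\alpha_v=1$.
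Let $C_*$ be the best constant such that
\begin{equation}\label{restricted}
|\mathcal L(F_0,F_1,F_2)|\le C_*\prod_v|E_v|^{\alpha_v}
\quad\text{whenever }|F_v|\le\mathbf 1_{E_v}.
\end{equation}
It is finite by \eqref{single}, since $J$ is finite.
If $|E_1|$ is the largest, we split $F_1$ according to $E_1'$.
By \eqref{weak}, the part on $E_1'$ contributes at most
\[
C\prod_v|E_v|^{\alpha_v}\cdot
\prod_{v=0,2}\Big(\frac{|E_v|}{|E_1|}\Big)^{1/2-\alpha_v}
\Big(1+\log\frac{|E_1|}{\min_w|E_w|}\Big)
\le C_\alpha\prod_v|E_v|^{\alpha_v}.
\]
The other part is supported in a set of measure at most $|E_1|/2$.
Hence $C_*\le C_\alpha+2^{-\min_v\alpha_v}C_*$,
and $C_*$ is bounded in terms of $d$ and $\alpha$ only.

For general $F_v\in L^{p_v}$, the decreasing rearrangement provides
a decomposition $F_v=\sum_{\nu\in\Z}F_{v,\nu}$ in which $F_{v,\nu}$
is supported in a set of measure at most $2^\nu$,
$|F_{v,\nu}|\le c_{v,\nu}2^{-\nu/p_v}$, and
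$\sum_\nu c_{v,\nu}^{p_v}\lesssim\|F_v\|_{L^{p_v}}^{p_v}$.
Given $\nu_0,\nu_1,\nu_2$, use \eqref{restricted} with
$\alpha_v=1/p_v$, increased by a small fixed $\varepsilon$ at the
smallest $\nu_v$ and decreased by $\varepsilon$ at the largest one.
This gives
\[
|\mathcal L(F_{0,\nu_0},F_{1,\nu_1},F_{2,\nu_2})|
\lesssim2^{-\varepsilon\max_{v,w}|\nu_v-\nu_w|}\prod_vc_{v,\nu_v}.
\]
Summing by the H\"older inequality, we obtain \eqref{goal}.
The proof of Theorem \ref{key} is complete.

\section{Proof of Theorem \ref{order} (2) and (3)}\label{secorder}

From now on, constants may depend on $A$, $B$, and $\rho$, and
$(p_0,p_1,p_2)=(r',p,q)$.
With $(a_0,a_1,a_2)=(0,A^T,B^T)$, the dual form of the operator with
multiplier $\sigma=\widehat K$ is
\[
\calT_\sigma=\iint K(t)\prod_{i=0}^2f_i(x-a_it)\,dtdx .
\]
It does not change if one linear map is subtracted from all $a_i$,
so the three indices play the same role.
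Let $V_i\subset\R^d$ be the kernel of $a_{i+1}-a_{i+2}$.
Its codimension is $n_i$.
In this section we restrict $\sigma$ to the range of
$(\xi,\eta)\mapsto A\xi+B\eta$. This changes neither the operator nor
the ranks, and allows us to assume that $V_i\cap V_{i+1}=\{0\}$.

\begin{lemma}\label{edge}
Normalize $a_0=0$. Let $s\in C_c^\infty(\R^d)$ satisfy
$|\partial^\beta s|\lesssim\ell^{|\beta|}$ for $|\beta|\le d$.
Suppose that every slice of $\supp s$ parallel to $V_1^\perp$ has
measure at most $N\ell^{-n_1}$. Then
\[
|\calT_s|^2\lesssim N\|f_1\|_{L^2}^2\int_{\R^n}\int_{V_1^\perp}
|f_0(x)|^2|f_2(x-a_2t')|^2\omega_\ell(t')\,dt'dx,
\]
where $\omega_\ell(t')=\ell^{-n_1}(1+|t'|/\ell)^{-2d}$.
\end{lemma}

\begin{proof}
Write $t=t'+t''$ with $t'\in V_1^\perp$ and $t''\in V_1$, and let
$s=\widehat K$. Since $a_2t''=0$, we have
$\calT_s=\iint f_0(x)f_2(x-a_2t')G(x,t')\,dt'dx$ with
$G(x,t')=\int_{V_1}K(t)f_1(x-a_1t)\,dt''$.
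The Plancherel theorem, first in $x$ and then in $t'$, gives
\[
\iint\frac{|G|^2}{\omega_\ell}\,dt'dx\lesssim\|f_1\|_{L^2}^2
\sup_{\tau''\in V_1}\sum_{|\beta|\le d}\ell^{n_1-2|\beta|}
\int_{V_1^\perp}|\partial^\beta s(\tau'+\tau'')|^2\,d\tau'
\lesssim N\|f_1\|_{L^2}^2 .
\]
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of (2)}

Apply Lemma \ref{edge} to $s=2^{-jm}\sigma\psi_j$ with
$\ell=2^{-j\rho}$. By the H\"older inequality and symmetry,
$\calT_{\sigma\psi_j}$ has norm $O(2^{jm+j(1-\rho)n_i/2})$ at every
H\"older triple with $p_i=2$.
We use this with $n_i=n_*$ on the segment $p_*=2$, and with
$n_i=\bar n$ at the triple where $p_*=\infty$ and the other two
exponents equal $2$.
Complex interpolation with the weights $2/p_*$ and $1-2/p_*$ gives
the norm $O(2^{jm+j(1-\rho)\kappa})$.
This is summable in $j$ if $m<-(1-\rho)\kappa$.

\subsection{Proof of the sufficiency in (3)}

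Let $n_*=\bar n$ and $m=-(1-\rho)\bar n/2$.
If $\bar n=d$, we apply Theorem \ref{main}.
Otherwise, relabel so that $n_1=n_2=\bar n<d$ and $a_0=0$.
In this case Littlewood--Paley projections are available,
and we argue in the manner of \cite{MT2}.

Let $\pi_i$ be the orthogonal projection onto $V_i$.
For $0\le\mu\le[j(1-\rho)]$, put
$\chi_{j,\mu}=\phi(2^{\mu-j-1}\cdot)-\phi(2^{\mu-j}\cdot)$,
where the second term is omitted if $\mu=[j(1-\rho)]$.
Then $\sigma\psi_j$ is the sum over $\mu_1$ and $\mu_2$ of
\[
s_j(\tau)=\sigma(\tau)\psi_j(\tau)
\chi_{j,\mu_1}(\pi_1\tau)\chi_{j,\mu_2}(\pi_2\tau).
\]
Fix $\mu_1$ and $\mu_2$. If $\xi_i$ is the frequency of $f_i$, then
$\tau=a_1^T\xi_1+a_2^T\xi_2$ and $\pi_i\tau=\pi_ia_i^T\xi_i$ for
$i=1,2$. So, if $\mu_i<[j(1-\rho)]$, we may replace $f_i$ in
$\calT_{s_j}$ by $f_{i,j}=\chi(2^{\mu_i-j}\pi_ia_i^TD)f_i$,
where $\chi$ is a smooth annular cutoff which equals $1$ for
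$1\le|\tau|\le4$.
For the $O(1)$ values of $j$ with $\mu_i=[j(1-\rho)]$, let
$f_{i,j}=f_i$. By the Littlewood--Paley inequality,
\[
\Big\|\Big(\sum_j|f_{i,j}|^2\Big)^{1/2}\Big\|_{L^u}
\lesssim\|f_i\|_{L^u},\qquad1<u<\infty .
\]

Since $V_1\cap V_2=\{0\}$, the map $\pi_2$ sends $V_1^\perp$ onto
$V_2\ne\{0\}$. The slices of $\supp s_j$ parallel to $V_1^\perp$
therefore have measure $O(2^{j\bar n-\mu_2})$.
Lemma \ref{edge} and the Cauchy--Schwarz inequality in $j$ give
\[
\sum_j|\calT_{s_j}|\lesssim2^{-\mu_2/2}\|f_1\|_{L^2}
\Big(\int\mathcal M(|f_0|^2)\sum_j|f_{2,j}|^2\,dx\Big)^{1/2},
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator along the
range of $a_2$. Thus $\sum_j\calT_{s_j}$ has norm $O(2^{-\mu_2/2})$
when $p_1=2$ and $2<p_0,p_2<\infty$.
By symmetry, it has norm $O(2^{-\mu_1/2})$ when $p_2=2$ and
$2<p_0,p_1<\infty$.
Interpolation with $p_0$ fixed gives $O(2^{-\varepsilon(\mu_1+\mu_2)})$
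with some $\varepsilon>0$ at each triple in \eqref{range}.
We finish by summing over $\mu_1$ and $\mu_2$.

\section{Sharpness}\label{secsharp}

Both sharpness statements follow from one family of examples.

\begin{proposition}\label{example}
Let $p,q,r$ satisfy \eqref{range}. For $L\ge1$, there are multipliers
$\sigma_L$ such that
\begin{equation}\label{sigmaL}
|\partial^\beta\sigma_L(\tau)|\le C_{\beta,N}(1+|\tau|/L)^{-N}
\end{equation}
for all $\beta$ and $N$, and
$\|T_{\sigma_L}\|_{L^p\times L^q\to L^r}\gtrsim L^\kappa$.
\end{proposition}

\begin{proof}
Relabel so that $n_0=n_*$, and normalize $a_1=0$.
Then $a_2$ has rank $n_*$, while $a_0$ and $a_0-a_2$ have rank at
least $\bar n$. Take a generic subspace $V\subset\R^d$ of dimension
$\bar n$ and a generic linear map $\pi:\R^n\to V$.
On $V$, the maps $\pi a_0$ and $\pi(a_0-a_2)$ are invertible and
$\pi a_2$ has rank $n_*$.
After composing $\pi$ with an isomorphism of $V$, we have
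$\pi a_0|_V=I$. Put $Y=\pi a_2|_V$ and $U=YV$.

Every real square matrix is conjugate to its transpose by a real
invertible symmetric matrix \cite{TZ}.
So there is an invertible symmetric $\Sigma$ such that $\Sigma Y$ is
symmetric. Then $Z=\Sigma(I-Y)$ is symmetric and invertible.
Let $q_0(u)=u\cdot\Sigma u$.
The formula $q_2(Ys)=s\cdot\Sigma Ys$ defines a quadratic form on $U$,
and we extend it to a quadratic form on $V$.
For $u=Ys\in U$ and $t'\in V$, expansion gives
\begin{equation}\label{phase}
q_0(u-t')-q_2(u-Yt')+(q_2-q_0)(u)=t'\cdot Zt' .
\end{equation}

Write $t=t'+t''\in V\oplus V^\perp$. Let $\omega'$ and $\omega''$ be
smooth probability densities supported in the unit balls of $V$ and
$V^\perp$. For a small constant $\varepsilon>0$, put
\[
K_L(t)=L^{\bar n/2}e^{-iLt'\cdot Zt'}\omega'(t')\,
(L/\varepsilon)^{d-\bar n}\omega''(Lt''/\varepsilon),
\qquad\sigma_L=\widehat{K_L}.
\]
Fourier inversion for $\omega'$ and the Fresnel integral give
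\[
\sigma_L(\tau)=c\,e^{i\tau'\cdot Z^{-1}\tau'/4L}\,
\widehat{\omega''}(\varepsilon\tau''/L)
\int_V\widehat{\omega'}(\zeta)e^{i\zeta\cdot Z^{-1}\zeta/4L}
e^{-i\zeta\cdot Z^{-1}\tau'/2L}\,d\zeta .
\]
As a function of $\tau'/L$, the integral stays in a bounded subset of
$\calS(V)$. This proves \eqref{sigmaL}.

With a large constant $C$, take
\begin{align*}
f_0(x)&=e^{iLq_0(\pi x)}\mathbf 1_{\{|x|\le C\}},\\
f_1(x)&=e^{iL(q_2-q_0)(\pi x)}
\mathbf 1_{\{|x|\le1,\ \dist(\pi x,U)\le\varepsilon/L\}},\\
f_2(x)&=e^{-iLq_2(\pi x)}
\mathbf 1_{\{|x|\le C,\ \dist(\pi x,U)\le C/L\}}.
\end{align*}
These may be used as test functions, since $K_L\in L^1$.
Where $K_L(t)f_1(x)\ne0$, the characteristic functions in
$f_0(x-a_0t)$ and $f_2(x-a_2t)$ equal $1$.
By \eqref{phase}, the total phase of the integrand of
$\calT_{\sigma_L}$ vanishes if $\pi x\in U$ and $t''=0$.
Hence it is $O(\varepsilon)$ on the support of the integrand.
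For a fixed small $\varepsilon$, we get
\[
|\calT_{\sigma_L}|\gtrsim L^{\bar n/2}L^{-(\bar n-n_*)},\qquad
\prod_i\|f_i\|_{L^{p_i}}\lesssim L^{-(\bar n-n_*)(1-1/p_0)} .
\]
The quotient is at least a constant times $L^\kappa$.
\end{proof}

\subsection{Sharpness of the order}

We prove Theorem \ref{order} (1), which also gives the necessity
in (3). Suppose that all multipliers in $S^m_\rho$ give bounded
operators. By the closed graph theorem, the operator norms are bounded
on bounded subsets of $S^m_\rho$.
Since $m\le0$, \eqref{sigmaL} shows that the multipliers
$2^{jm}\sigma_L(2^{-j\rho}\tau)$ with $L=2^{j(1-\rho)}$, $j\ge0$,
form such a subset.
A dilation of the multiplier does not change the operator norm.
Hence $2^{jm+j(1-\rho)\kappa}\lesssim1$ for all $j$,
that is, $m\le-(1-\rho)\kappa$.

\subsection{Sharpness of the smoothness}

Let $A$, $B$, and $A-B$ be surjective, so that $\kappa=d/2$.
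Suppose that Theorem \ref{main} holds with $\|\sigma\|_{\rho,s}$ for
some $s>0$ and $0\le\rho\le1$.
For $\sigma(\tau)=\sigma_L(L\tau)$, \eqref{sigmaL} implies
\[
\sup_j\|\psi_k(D)\sigma_j^\rho\|_{L^2}
\lesssim\min\big(1,(2^{-k}L)^N\big)
\]
for every $N$. Thus $\|\sigma\|_{\rho,s}\lesssim L^s$, whereas the
operator norm is at least $cL^{d/2}$. Therefore $s\ge d/2$.

\appendix

\section{Unboundedness from $L^2\times L^2$ to $L^1$}\label{app}

\begin{proposition}
Let $0\le\rho\le1$ and $m=-(1-\rho)d/2$.
There is $\sigma\in S^m_\rho$ for which the operator
\eqref{triangular} is not bounded from $L^2\times L^2$ to $L^1$.
The same holds for $L^2\times L^\infty$ to $L^2$.
\end{proposition}

\begin{proof}
After a linear change of variables, the dual form of
\eqref{triangular} is $\Lambda(K(x_0+x_1+x_2))$, which is cyclically
symmetric. So it suffices to prove the first assertion.
As in the endpoint counterexample of \cite{KTZ}, we reduce it to a
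linear estimate on $L^1$.

Let $K\in L^1$, and let $\gamma,\chi\in C_c^\infty(\R^d)$ be even and
nonnegative. For $f=\gamma(x+y)\chi(y/L)$ and $g=\gamma(x+y)\chi(x/L)$,
\[
T_\sigma(f,g)(x,y)=(K*\gamma^2)(x+y)\chi(x/L)\chi(y/L).
\]
Let $L\to\infty$, and then let $\gamma^2$ run through an approximate
identity. We find that the norm of $T_\sigma$ from $L^2\times L^2$
to $L^1$ is at least $\|K\|_{L^1}$.

Take $0\ne\theta\in\calS(\R^d)$ with $\widehat\theta$ supported in
$|\tau|\le1/2$. With independent random signs, put
\[
\sigma(\tau)=\sum_{j=1}^J2^{jm}
\sum_{\nu\in\Z^d,\ 1\le2^{-j(1-\rho)}|\nu|\le2}
\pm\,\widehat\theta(2^{-j\rho}\tau-\nu).
\]
These multipliers form a bounded subset of $S^m_\rho$.
By the Khintchine and Minkowski inequalities,
\[
\E\|K\|_{L^1}\approx\int\Big(\sum_{j=1}^J
|2^{j\rho d}\theta(2^{j\rho}t)|^2\Big)^{1/2}dt
\ge J^{1/2}\|\theta\|_{L^1}.
\]
As $J$ is arbitrary, the closed graph theorem gives the assertion.
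\end{proof}

\end{document}
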